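\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sP}{\mathscr P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp uniqueness criteria under displacement monotonicity]{Sharp uniqueness criteria for displacement monotone Mean Field Games systems}
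\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much regularity is needed for displacement monotonicity to imply uniqueness in Mean Field Games with non-separable Hamiltonians. For Lagrangians $L$ that are strongly convex in the velocity and have bounded mixed derivative $D^2_{xv}L$, each of three conditions suffices: $D_vL$ has an Osgood modulus in the measure; $D_xL$ has a modulus $\omega$ with $\int_0(r\omega(r))^{-1/2}\dd r=\infty$; or $D^2_{vv}L$ is constant. No modulus is imposed on the final cost, the horizon is arbitrary, and the individual and common noises may vanish. The three conditions are jointly sharp in every dimension $d\ge2$: for any two moduli that fail the integral tests, we construct a displacement monotone game with these moduli, with $D^2_{vv}L$ arbitrarily close to the identity, and with a continuum of equilibria. We also prove existence for continuous data, and Lipschitz stability for rough final costs.
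\end{abstract}

\maketitle

\section{Introduction}

Mean Field Games (MFG), which originate in \cite{LL,HMC}, model Nash equilibria among a continuum of agents. Without common noise, equilibria are described by the system
\begin{equation}\label{eq:mfg}
\left\{
\begin{array}{ll}
-\partial_tu-\frac{\beta^2}{2}\Delta_xu+H(x,-D_xu,\rho_t)=0, & \text{in }(0,T)\times\R^d,\\[3pt]
\partial_t\rho-\frac{\beta^2}{2}\Delta_x\rho+D_x\cdot\big(\rho\,D_pH(x,-D_xu,\rho_t)\big)=0, & \text{in }(0,T)\times\R^d,\\[3pt]
u(T,\cdot)=g(\cdot,\rho_T),\qquad \rho|_{t=0}=\rho_0\in\sP_2(\R^d).
\end{array}\right.
\end{equation}
Here $H(x,p,\mu)=\sup_v\{p\cdot v-L(x,v,\mu)\}$, the functions $L$ and $g$ are the running and final costs, and $\beta\in\R$ may be zero. The data are \emph{displacement monotone} if $X\mapsto D_xg(X,\cL_X)$ and $(X,Z)\mapsto(D_xL,D_vL)(X,Z,\cL_X)$ are monotone maps on square integrable random variables, $\cL_X$ being the law of $X$. This paper asks whether that property gives uniqueness by itself and, if not, what exactly must be added.

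\medskip
\noindent{\bf Literature overview.}
Displacement monotonicity entered the theory through the separable games of \cite{Ahu,ARY}, and it is related to the monotonicity method for forward-backward equations \cite{HP}. Non-separable Hamiltonians were first treated in \cite{GMMZ}, at the level of the master equation. M\'esz\'aros and Mou \cite{MM} introduced the first order formulation above. They proved uniqueness and Lipschitz stability for \eqref{eq:mfg} when $D_xg$, $D_xH$ and $D_pH$ are globally Lipschitz in all variables and $H$ is strongly convex in $p$. Later works cover degenerate master equations with common noise \cite{BMM}, controlled volatility \cite{JT}, interactions through the controls \cite{JM} and numerical schemes \cite{MO}, again for data with Lipschitz derivatives. Other monotonicity conditions are compared in \cite{GM}.

Below Lipschitz regularity, the closest work we know is that of Meynard \cite{Mey1}. For continuous data and no individual noise, he proves uniqueness of monotone solutions of the master equation. Under strong monotonicity assumptions, he constructs such solutions for data that are only H\"older or uniformly continuous in the measure.

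Uniqueness of equilibria is immediate when the monotonicity of $L$ is strict in the velocity, as it is in the separable case. The difficulty lies in the non-strict inequality of \cite{MM} for non-separable data.

\medskip
\noindent{\bf Our main results.}
Our standing assumptions (Section \ref{sec:assumptions}) are that the data are displacement monotone, that their first derivatives are continuous with linear growth, that $L$ is strongly convex in $v$, and that $D^2_{xv}L$ is bounded. We allow an additive common noise. The first statement summarizes Theorems \ref{thm:exist} and \ref{thm:unique}.

\begin{theorem}\label{thm:intro1}
An equilibrium exists for every $T$ and $\rho_0$. It is unique, and depends continuously on $\rho_0$, in each of the following cases:
\begin{itemize}
\item[(A)] $D_vL$ has a modulus of continuity $\omega_v$ in $\mu$, with $\int_0^1\frac{\dd r}{\omega_v(r)}=\infty$;
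\item[(B)] $D_xL$ has a modulus of continuity $\omega_x$ in $(x,\mu)$, with $\int_0^1\frac{\dd r}{\sqrt{r\omega_x(r)}}=\infty$;
\item[(C)] $D^2_{vv}L$ is a constant matrix.
\end{itemize}
\end{theorem}

Case (C) needs no modulus in the measure at all. It suggests that displacement monotonicity might always be enough. This is false, and the three conditions cannot be relaxed (Theorem \ref{thm:counter}).

\begin{theorem}\label{thm:intro2}
Let $d\ge2$ and $\e\in(0,1)$, and let $\omega_v,\omega_x$ be moduli for which both integrals above converge. Then there are data satisfying the standing assumptions, having these moduli and satisfying $(1-\e)I\le D^2_{vv}L\le I$, for which \eqref{eq:mfg} has a continuum of solutions. This happens for every $T>0$ and every $\beta$.
\end{theorem}

For example, if $\omega_v(r)\sim r|\log r|^a$ and $\omega_x(r)\sim r|\log r|^b$ near $0$, then uniqueness holds throughout the corresponding class of data if and only if $a\le1$ or $b\le2$. In particular, H\"older continuity of every order below one is not sufficient, even with non-degenerate individual noise.

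The Lipschitz estimate of \cite{MM} also survives with fewer hypotheses (Theorem \ref{thm:lip}).

\begin{theorem}\label{thm:intro3}
If $D_xL$ is Lipschitz and $D^2_{vv}L$ is bounded, then two solutions of \eqref{eq:mfg} satisfy $\sup_tW_2(\rho^1_t,\rho^2_t)\le CW_2(\rho^1_0,\rho^2_0)$, with $C$ independent of $g$.
\end{theorem}

\medskip
\noindent{\bf Comparison with earlier results.}
The hypotheses of \cite{MM}, in the Hamiltonian form \cite[Remark 2.6]{MM} used in the proofs there, imply our standing assumptions and both (A) and (B). Theorem \ref{thm:lip} contains both estimates of \cite[Theorem 4.5]{MM}. The existence theorem of \cite{MM} for $\beta=0$ needs only convexity, and is complementary to ours.

We use the propagation of monotonicity from \cite{MM}, and the formulation of equilibria as zeros of a monotone operator on controls, which appears in \cite{Mey2}. The additional idea in Section \ref{sec:uniqueness} is to test the monotonicity inequality at velocities other than the optimal ones. In case (C) this amounts to completing a square, as in \cite{GMMZ} and \cite[Lemma 2.7]{MM}. Theorem \ref{thm:intro3} is in the spirit of the regularizing effect known for finite state games \cite{BLL}. The counterexample amplifies a perturbation by parametric resonance on a sequence of shrinking time intervals, a scheme familiar from hyperbolic equations \cite{CDS}. Here the work lies in making that scheme autonomous and displacement monotone.

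The counterexample requires $d\ge2$ and no common noise. We do not decide sharpness when $d=1$ or when common noise is present.

\medskip
Section \ref{sec:assumptions} fixes the setting. Section \ref{sec:existence} proves existence and relates equilibria to \eqref{eq:mfg}. Uniqueness and stability are proved in Section \ref{sec:uniqueness}, and the counterexample is built in Section \ref{sec:counter}.

\section{Standing assumptions}\label{sec:assumptions}

Fix $T>0$ and $\beta,\beta_0\in\R$. Let $\Omega^0$ carry a $d$-dimensional Brownian motion $B^0$. Let $\Omega^1$ carry an atomless $\sigma$-field $\cF_0$ and an independent $d$-dimensional Brownian motion $B$. We work on $\Omega=\Omega^0\times\Omega^1$ with the product measure and the completed filtration $(\cF_t)$ generated by $\cF_0,B,B^0$. If $\beta_0=0$, we take $\Omega^0$ to be a point.

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the product and norm of $\mathbb L^2=L^2(\Omega)$. For $X\in\mathbb L^2$, let $\cL_X(\omega^0)$ be the law of $X(\omega^0,\cdot)$. The space $\sP_2(\R^d)$ carries the Wasserstein distance $W_2$, and $M_2(\mu)=W_2(\mu,\delta_0)$. Thus
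\[
\|M_2(\cL_X)\|=\|X\|,\qquad \|W_2(\cL_X,\cL_Y)\|\le\|X-Y\|.
\]
For objects indexed by $i=1,2$, the symbol $\Delta$ denotes the first minus the second.

The following assumptions, with constants $c,\Lambda>0$, are in force throughout.
\begin{itemize}
\item[(H1)] $L$ and $g$ are continuous and differentiable in $(x,v)$. The derivatives $D_xL,D_vL,D_xg$ are jointly continuous and bounded by $\Lambda(1+|x|+|v|+M_2(\mu))$.
\item[(H2)] $[D_vL(x,v,\mu)-D_vL(x,w,\mu)]\cdot(v-w)\ge c|v-w|^2$.
\item[(H3)] For all $X^i,Z^i\in L^2(\Omega^1)$, with $\mu^i=\cL_{X^i}$, we have $\la D_xg(X^1,\mu^1)-D_xg(X^2,\mu^2),\Delta X\ra\ge0$ and
\begin{align*}
\cD(X^1,Z^1;X^2,Z^2):={}&\la D_xL(X^1,Z^1,\mu^1)-D_xL(X^2,Z^2,\mu^2),\Delta X\ra\\
&+\la D_vL(X^1,Z^1,\mu^1)-D_vL(X^2,Z^2,\mu^2),\Delta Z\ra\ge0.
\end{align*}
\item[(H4)] $|D_vL(x,v,\mu)-D_vL(y,v,\mu)|\le\Lambda|x-y|$.
\end{itemize}
Integrating in $\omega^0$ extends (H3) to all of $\mathbb L^2$. Assumption (H4) is equivalent to $D_xL$ being $\Lambda$-Lipschitz in $v$, since both say that
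\[
|L(x,v,\mu)-L(y,v,\mu)-L(x,w,\mu)+L(y,w,\mu)|\le\Lambda|x-y||v-w|.
\]
Subtracting functions of $\mu$ alone does not affect optimal controls, and changes $u$ only by a function of time. We may therefore assume $L(0,0,\mu)=g(0,\mu)=0$. Then $L,g,H$ have quadratic growth, and $D_pH$ is continuous with linear growth. Unless stated otherwise, constants $C,c'>0$ depend only on $c,\Lambda,T,\beta,\beta_0,d$.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(r)\ge r$. The last requirement is a normalization: replacing a nonzero concave $\omega(r)$ by $\omega(r)+r$ does not affect either integral test. Since $\omega(s)\le\omega(R)(1+s/R)$, we have
\begin{equation}\label{eq:jensen}
\|\omega(|Y|)\|\le2\,\omega(\|Y\|).
\end{equation}
The precise meaning of the moduli in (A) and (B) is
\begin{align}
|D_vL(x,v,\mu)-D_vL(x,v,\nu)|&\le\Lambda\,\omega_v(W_2(\mu,\nu)),\label{eq:modv}\\
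|D_xL(x,v,\mu)-D_xL(y,v,\nu)|&\le\Lambda\,\omega_x(|x-y|+W_2(\mu,\nu)).\label{eq:modx}
\end{align}

The first lemma is \cite[Lemmas 2.3 and 2.5]{MM} without the Lipschitz hypothesis.

\begin{lemma}\label{lem:convex}
The functions $g(\cdot,\mu)$ and $L(\cdot,\cdot,\mu)$ are convex. Moreover, with $DL=(D_xL,D_vL)$,
\begin{equation}\label{eq:pointwise}
[DL(x,v,\mu)-DL(y,w,\mu)]\cdot(x-y,v-w)\ge c|v-w|^2-2\Lambda|x-y||v-w|.
\end{equation}
\end{lemma}

\begin{proof}
Take $X$ with law $\mu$ and disjoint events $E_1,E_2\subset\Omega^1$ of probability $\e$. Let $(X^1,Z^1)$ equal $(x,v)$ on $E_1$, $(y,w)$ on $E_2$, and $(X,0)$ elsewhere. Define $(X^2,Z^2)$ by exchanging $E_1$ and $E_2$. Then $X^1$ and $X^2$ have a common law $\mu_\e$, and (H3) says that the left side of \eqref{eq:pointwise} is nonnegative at $\mu_\e$. Since $\mu_\e\to\mu$ as $\e\to0$, the function $L(\cdot,\cdot,\mu)$ is convex. The same proof applies to $g$. Finally, \eqref{eq:pointwise} follows from convexity in $x$, (H2) and (H4).
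\end{proof}

\begin{lemma}\label{lem:weight}
Let $a,R,h$ be nonnegative functions on $[0,T]$, with $a\in L^2$, $R(t)\le\int_0^ta$ and $h\ge c_1a^2-C_1(K^2+R^2)$. Then $\int_0^Th\ge c_2\int_0^Ta^2-C_1TK^2$, where $c_2>0$ depends only on $c_1,C_1,T$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and Fubini, $\int_0^Te^{-\lambda t}R^2\le\frac T\lambda\int_0^Te^{-\lambda t}a^2$. Take $\lambda=2C_1T/c_1$ and use $h\ge e^{-\lambda t}h$.
\end{proof}

\section{Existence of a solution}\label{sec:existence}

Let $\cA$ be the Hilbert space of square integrable, progressively measurable $\R^d$-valued processes. A \emph{flow} is a continuous $\sP_2(\R^d)$-valued process $\rho$, adapted to $B^0$, with $\E\sup_tM_2(\rho_t)^2<\infty$. Given a flow $\rho$, an initial state $\xi\in L^2(\cF_0)$ and $\alpha\in\cA$, set
\[
X_t=\xi+\int_0^t\alpha_s\dd s+\beta B_t+\beta_0B^0_t,\qquad
\cJ(\alpha;\rho)=\E\Big[\int_0^TL(X_t,\alpha_t,\rho_t)\dd t+g(X_T,\rho_T)\Big].
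\]

\begin{definition}
A control $\alpha$ is an \emph{equilibrium} if it minimizes $\cJ(\cdot\,;\rho)$ for $\rho_t=\cL_{X_t}$. We then call $\rho$ an \emph{equilibrium flow}.
\end{definition}

By (H1) and Fubini's theorem, $\cJ(\cdot\,;\rho)$ is differentiable on $\cA$, with gradient
\[
\cG(\alpha;\rho)_t=D_vL(X_t,\alpha_t,\rho_t)+P_t,\qquad
P_t=\E\Big[D_xg(X_T,\rho_T)+\int_t^TD_xL(X_s,\alpha_s,\rho_s)\dd s\,\Big|\,\cF_t\Big].
\]
For two triples $(\xi^i,\alpha^i,\rho^i)$, put
\[
\varphi(t)=\la\Delta P_t,\Delta X_t\ra,\qquad
\cD_t=\la\Delta D_xL,\Delta X_t\ra+\la\Delta D_vL,\Delta\alpha_t\ra,
\]
where the derivatives of $L$ are evaluated at $(X^i_t,\alpha^i_t,\rho^i_t)$. Inserting $\Delta X_s=\Delta X_t+\int_t^s\Delta\alpha$ and using Fubini's theorem again gives
\begin{equation}\label{eq:duality}
\varphi(t)+\int_t^T\la\Delta\cG_s,\Delta\alpha_s\ra\dd s=\varphi(T)+\int_t^T\cD_s\dd s.
\end{equation}

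\begin{lemma}\label{lem:control}
For every flow $\rho$ we have
\[
\la\cG(\alpha^1;\rho)-\cG(\alpha^2;\rho),\Delta\alpha\ra_\cA\ge c'\|\Delta\alpha\|_\cA^2.
\]
Hence $\cJ(\cdot\,;\rho)$ has a unique minimizer, characterized by $\cG(\alpha;\rho)=0$. The minimizer is a non-anticipative function of $(\xi,B,B^0)$, and this function depends only on $\rho$ and the law of $\xi$. The same holds for any initial time, and on any filtered space on which $(B,B^0)$ is a Brownian motion.
\end{lemma}

\begin{proof}
Use \eqref{eq:duality} at $t=0$, with equal initial states and equal flows. By Lemma \ref{lem:convex}, $\varphi(T)\ge0$, $\cD_t\ge0$, and $\cD_t\ge\frac c2\|\Delta\alpha_t\|^2-C\|\Delta X_t\|^2$. Lemma \ref{lem:weight} with $K=0$ gives the inequality.

The control $\E[\alpha_t\,|\,\xi,B,B^0]$ is adapted to the filtration of $(\xi,B,B^0)$, because future increments are independent of $\cF_t$. By Jensen's inequality it costs no more than $\alpha$. So the minimizer is adapted to that filtration, and the problem restricted to it depends only on $\rho$ and the law of $\xi$.
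\end{proof}

In particular, the set of equilibrium flows depends on $\xi$ only through its law $\rho_0$.

\begin{theorem}\label{thm:exist}
For every $\xi$ there is an equilibrium. Every equilibrium satisfies $\|\alpha\|_\cA+\|P_0\|\le C(1+\|\xi\|)$.
\end{theorem}

\begin{proof}
Define $\cT:\cA\to\cA$ by $\cT(\alpha)=\cG(\alpha;(\cL_{X_t})_t)$. Its zeros are the equilibria. It is continuous, by (H1) and uniform integrability. By \eqref{eq:duality} and (H3),
\[
\la\cT(\alpha^1)-\cT(\alpha^2),\Delta\alpha\ra_\cA\ge\int_0^T\cD_t\dd t,\qquad\cD_t\ge0.
\]
Take $\alpha^1=\alpha$ and $\alpha^2=0$, and set $a=\|\alpha_t\|$, $R=\|\Delta X_t\|$, $K=1+\|\xi\|$. Then (H1) and (H2) give
\[
\cD_t\ge ca^2-C(K+R)a-C(K+R+a)R\ge\tfrac c2a^2-C(K^2+R^2).
\]
Since $\|\cT(0)\|_\cA\le CK$, Lemma \ref{lem:weight} yields $\la\cT(\alpha),\alpha\ra_\cA\ge c'\|\alpha\|_\cA^2-CK^2$. A continuous, monotone and coercive map of a Hilbert space to itself is onto (the Browder--Minty theorem, \cite[Chapter 26]{Zei}). So $\cT$ has a zero. The last inequality bounds $\alpha$, and then (H1) bounds $P_0$.
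\end{proof}

We now connect equilibria with the PDE system.

\begin{definition}
A \emph{solution pair} of \eqref{eq:mfg} consists of $\rho\in C([0,T];\sP_2(\R^d))$ and $u\in C([0,T]\times\R^d)$, with $D_xu$ continuous and of at most linear growth, that take the prescribed initial and final values and solve both equations in the sense of distributions.
\end{definition}

This class contains the solution pairs of \cite{MM}. Indeed, once $D_xu$ is continuous, the first equation can be read as a linear one with a continuous source, for which viscosity and distributional solutions coincide \cite{Ish}.

\begin{proposition}\label{prop:pde}
Let $\beta_0=0$. Then $(u,\rho)$ is a solution pair if and only if $\rho$ is an equilibrium flow and $u$ is the value function of the control problem associated with $\rho$. In that case $D_xu(t,x)=\E P_t$, computed along the optimal control starting from $(t,x)$.
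\end{proposition}

\begin{proof}
\emph{Verification.} Suppose that $u$ has the stated regularity and solves the first equation, with its final condition. Mollifying in $x$ gives a $C^{1,2}$ function. It\^o's formula and dominated convergence then show that, for any control started at time $t$,
\begin{equation}\label{eq:verif}
\cJ(\alpha;\rho)-\E u(t,X_t)=\E\int_t^T\big[L(X_s,\alpha_s,\rho_s)+H(X_s,-D_xu,\rho_s)+\alpha_s\cdot D_xu\big]\dd s,
\end{equation}
with $D_xu$ evaluated at $(s,X_s)$. The integrand is nonnegative. It vanishes exactly when $\alpha_s=V(s,X_s)$, where $V(s,x)=D_pH(x,-D_xu(s,x),\rho_s)$.

The field $V$ is continuous with linear growth, so $\mathrm dX=V\dd s+\beta\dd B$ has a weak solution for every initial law in $\sP_2(\R^d)$. By Lemma \ref{lem:control}, the minimal cost is therefore $\E u(t,X_t)$. Hence $u$ is the value function, and a control is optimal if and only if $\alpha_s=V(s,X_s)$.

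\emph{Solution pairs give equilibria.} We use the superposition principle \cite[Theorem 2.5]{Tre}: a narrowly continuous probability solution of the Fokker--Planck equation with $\iint|V|\dd\rho_t\dd t<\infty$ is the family of marginals of a weak solution of the corresponding SDE. That weak solution is optimal by \eqref{eq:verif}, and Lemma \ref{lem:control} transfers it to $\Omega$. So $\rho$ is an equilibrium flow.

\emph{Equilibria give solution pairs.} Let $u$ be the value function for an equilibrium flow $\rho$. It is convex in $x$. By Lemma \ref{lem:control}, the optimal control $\alpha$ from $(t,x)$ has norm at most $C_\rho(1+|x|)$. The cost of this fixed control is a differentiable function of the starting point, and it touches $u(t,\cdot)$ from above at $x$. Thus $D_xu(t,x)$ exists, equals $\E P_t$, and has linear growth.

Dynamic programming, together with the bound $L\ge-C_\rho(|x|+|v|)$ given by convexity, shows that $u$ is locally $\frac12$-H\"older in $t$. By convexity, $D_xu$ is then jointly continuous.

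Put $x_h=x+\beta(B_{t+h}-B_t)$ and $p_h=D_xu(t+h,x_h)$. Dynamic programming and convexity give
\[
u(t,x)-\E u(t+h,x_h)\ge\E\int_t^{t+h}\big[L(X_s,\alpha_s,\rho_s)+p_h\cdot\alpha_s\big]\dd s\ge-\E\int_t^{t+h}H(X_s,-p_h,\rho_s)\dd s.
\]
The constant control $V(t,x)$ gives the matching upper bound up to $o(h)$. Therefore $h^{-1}[u(t,x)-\E u(t+h,x_h)]$ converges locally uniformly to $-H(x,-D_xu,\rho_t)$. In distributions it converges to $-\partial_tu-\frac{\beta^2}2\Delta_xu$, so the first equation holds. By the verification step the equilibrium control is $V(t,X_t)$, and It\^o's formula gives the second equation.
\end{proof}

\section{Uniqueness of solutions}\label{sec:uniqueness}

Consider two equilibria, with initial states $\xi^1,\xi^2$, and write
\[
R(t)=\|\Delta X_t\|,\qquad a(t)=\|\Delta\alpha_t\|.
\]
As $\Delta\cG=0$, identity \eqref{eq:duality} and (H3) give the propagation of monotonicity of \cite[Theorem 4.2]{MM}:
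\begin{equation}\label{eq:prop}
0\le\varphi(t)\le\varphi(0),\qquad\int_0^T\cD_t\dd t\le\varphi(0)\le R(0)\,\|\Delta P_0\|.
\end{equation}
The next lemma extracts information from the smallness of $\cD$.

\begin{lemma}\label{lem:key}
Let $X^i,Z^i\in\mathbb L^2$, and put $R=\|\Delta X\|$, $a=\|\Delta Z\|$, $\cD=\cD(X^1,Z^1;X^2,Z^2)$.
\begin{itemize}
\item[(i)] If \eqref{eq:modv} holds, then $a^2\le C(\cD+\omega_v(R)^2)$.
\item[(ii)] If \eqref{eq:modx} holds, then $a^2\le C(\cD+R\,\omega_x(R))$.
\item[(iii)] If $D^2_{vv}L\equiv M$, then $\la M\Delta Z,\Delta X\ra\le-\la\Delta D_vL,\Delta X\ra+C(\cD+R^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$, let $Z^{(\theta)}=Z^2+\theta\Delta Z$ and
\[
D(\theta)=\cD(X^1,Z^{(\theta)};X^2,Z^2)\ge0,\qquad
F(\theta)=\la D_vL(X^1,Z^{(\theta)},\mu^1)-D_vL(X^2,Z^2,\mu^2),\Delta Z\ra.
\]
Assumptions (H4) and (H2) give
\begin{equation}\label{eq:DF}
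|D(\theta)-D(0)-\theta F(\theta)|\le\theta\Lambda Ra,\qquad F(1)-F(\theta)\ge c(1-\theta)a^2.
\end{equation}

(i) By (H4), \eqref{eq:modv} and \eqref{eq:jensen}, we have $|F(0)|\le3\Lambda\omega_v(R)a$. Since $D(0)\ge0$, \eqref{eq:DF} gives $\cD=D(1)\ge ca^2-4\Lambda\omega_v(R)a$. Young's inequality concludes.

(ii) From $D(\frac12)\ge0$ and \eqref{eq:DF} we get $F(\frac12)\ge-2D(0)-\Lambda Ra$. Hence
\[
\cD\ge D(0)+F(\tfrac12)+\tfrac c2a^2-\Lambda Ra\ge\tfrac c2a^2-D(0)-2\Lambda Ra.
\]
The quantity $D(0)$ involves only $D_xL$, at the common velocity $Z^2$. So \eqref{eq:modx} and \eqref{eq:jensen} give $D(0)\le4\Lambda R\,\omega_x(R)$. We conclude by Young's inequality and $R\le\omega_x(R)$.

(iii) Here $L=\frac12v\cdot Mv+v\cdot b(x,\mu)+f(x,\mu)$, with $cI\le M\le\Lambda I$ and $|D_xb|\le\Lambda$. Set
\[
S=M\Delta Z+\Delta D_vL+D_xb(X^1,\mu^1)\Delta X.
\]
For every $w\in\mathbb L^2$, direct expansion gives
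\[
0\le\cD(X^1,Z^1+w;X^2,Z^2)=\cD+\la S,w\ra+\la Mw,w\ra.
\]
The choice $w=-\frac12M^{-1}S$ yields $\|S\|^2\le4\Lambda\cD$. Now take the product of $S$ with $\Delta X$.
\end{proof}

\begin{theorem}\label{thm:unique}
Assume one of {\rm(A)}, {\rm(B)}, {\rm(C)}, and let $\omega(r)$ be $\omega_v(r)$, $\sqrt{r\omega_x(r)}$ or $r$, respectively. Then there is exactly one equilibrium for each $\xi$. If $\beta_0=0$, system \eqref{eq:mfg} has exactly one solution pair.

Moreover, for two equilibrium flows put
\[
W=\sup_{t\in[0,T]}\|W_2(\rho^1_t,\rho^2_t)\|,\qquad
\delta=C\big(1+M_2(\rho^1_0)+M_2(\rho^2_0)\big)^{1/2}W_2(\rho^1_0,\rho^2_0)^{1/2}.
\]
Then either $W\le\delta$, or $\int_\delta^W\frac{\dd r}{\omega(r)}\le C$.
\end{theorem}

\begin{proof}
In cases (A) and (B), Lemma \ref{lem:key} gives $a\le C(\sqrt{\cD_t}+\omega(R))$. By \eqref{eq:prop},
\begin{equation}\label{eq:bihari}
R(t)\le R(0)+C\sqrt{\varphi(0)}+C\int_0^t\omega(R(s))\dd s.
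\end{equation}
In case (C), we have $\Delta D_vL=-\Delta P_t$. So Lemma \ref{lem:key}(iii) and \eqref{eq:prop} give
\[
\frac{\mathrm d}{\mathrm dt}\,\frac12\la M\Delta X_t,\Delta X_t\ra\le\varphi(0)+C(\cD_t+R(t)^2).
\]
Gr\"onwall's lemma and \eqref{eq:prop} then yield $R(t)\le C(R(0)+\sqrt{\varphi(0)})$.

If $\xi^1=\xi^2$, then $R(0)=\varphi(0)=0$. Thus $R\equiv0$ in all cases, by Osgood's lemma for \eqref{eq:bihari}. Together with Theorem \ref{thm:exist} and Proposition \ref{prop:pde}, this proves existence and uniqueness.

In general, Lemma \ref{lem:control} lets us choose $\xi^1,\xi^2$ with $R(0)=W_2(\rho^1_0,\rho^2_0)$. By \eqref{eq:prop} and the bound on $P_0$ in Theorem \ref{thm:exist}, we have $C(R(0)+\sqrt{\varphi(0)})\le\delta$ for a suitable constant in $\delta$. This settles (C). In cases (A) and (B), apply Bihari's inequality to \eqref{eq:bihari}.
\end{proof}

\begin{remark}
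Let $d=1$, let $y$ be the mean of $\mu$, and let
\[
L(x,v,\mu)=\tfrac12v^2+v|y|^{3/4}+\tfrac9{32}\,x\,\mathrm{sign}(y)|y|^{1/2}.
\]
This has the form $\frac12v^2+vb(y)+xf(y)$ with $f'=(b')^2/4$. Cauchy--Schwarz gives $\Delta f\,\Delta y\ge(\Delta b)^2/4$, so (H3) holds. The game falls under (C), although the drift $D_pH=p-|y|^{3/4}$ has no Osgood modulus.
\end{remark}

\begin{theorem}\label{thm:lip}
Suppose that $D_xL$ is $\Lambda$-Lipschitz in $(x,v,\mu)$. Suppose also that either $D_vL$ is $\Lambda$-Lipschitz in $v$, or $D_xg$ is $\Lambda$-Lipschitz in $(x,\mu)$. Then
\[
\sup_{t\in[0,T]}\|W_2(\rho^1_t,\rho^2_t)\|\le CW_2(\rho^1_0,\rho^2_0).
\]
In the first case, $C$ does not depend on $g$. If in addition $\beta_0=0$, $D_vL$ is $\Lambda$-Lipschitz in $(v,\mu)$ and $D_xg$ is $\Lambda$-Lipschitz in $\mu$, then
\[
\|D_xu^1-D_xu^2\|_{L^\infty([0,T]\times\R^d)}\le CW_2(\rho^1_0,\rho^2_0).
\]
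\end{theorem}

\begin{proof}
Choose $\xi^1,\xi^2$ optimally coupled, and put $E=R(0)+\sqrt{\varphi(0)}$. Lemma \ref{lem:key}(ii) with $\omega_x(r)=r$, \eqref{eq:prop} and Gr\"onwall's lemma give
\begin{equation}\label{eq:E}
\sup_tR(t)+\|a\|_{L^2(0,T)}\le CE.
\end{equation}
It suffices to prove $\|\Delta P_0\|\le CE$. Indeed, \eqref{eq:prop} then gives $\varphi(0)\le CR(0)E$, and so $E\le CR(0)$.

If $D_xg$ is Lipschitz, this bound follows from the definition of $P_0$ and \eqref{eq:E}. Suppose instead that $D_vL$ is Lipschitz in $v$. Fix $t$, and let
\[
G=D_vL(X^1_t,\alpha^2_t,\rho^1_t)-D_vL(X^2_t,\alpha^2_t,\rho^2_t).
\]
For every $w\in\mathbb L^2$,
\[
0\le\cD(X^1_t,\alpha^2_t+w;X^2_t,\alpha^2_t)\le\la G,w\ra+C_1(R(t)^2+\|w\|^2).
\]
Taking $w=-G/(2C_1)$ gives $\|G\|\le2C_1R(t)$. Hence $\|\Delta P_t\|=\|\Delta D_vL\|\le C(a(t)+R(t))$ for a.e.\ $t$. Now average the identity
\[
\Delta P_0=\E\Big[\Delta P_t+\int_0^t\Delta D_xL\dd s\,\Big|\,\cF_0\Big]
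\]
over $t\in[0,T]$ and use \eqref{eq:E}. This gives $\|\Delta P_0\|\le CE$, and only the monotonicity of $g$ was used.

For the last assertion, put $W=\sup_sW_2(\rho^1_s,\rho^2_s)$ and fix $(t,x)$ with $t<T$. Let $\alpha^i$ now be the optimal control from $(t,x)$ against $\rho^i$. We have
\[
|\cG(\alpha^2;\rho^1)|=|\cG(\alpha^2;\rho^1)-\cG(\alpha^2;\rho^2)|\le CW
\]
pointwise. So Lemma \ref{lem:control} gives $\|\Delta\alpha\|_{L^2([t,T]\times\Omega)}\le CW\sqrt{T-t}$. By Proposition \ref{prop:pde}, for a.e.\ $s\in(t,T)$,
\[
D_xu^i(t,x)=\E\Big[-D_vL(X^i_s,\alpha^i_s,\rho^i_s)+\int_t^sD_xL(X^i_r,\alpha^i_r,\rho^i_r)\dd r\Big].
\]
Subtracting and averaging over $s$ gives $|\Delta D_xu(t,x)|\le CW$.
\end{proof}

\section{Failure of uniqueness}\label{sec:counter}

\begin{theorem}\label{thm:counter}
Let $d\ge2$, $T>0$, $\beta\in\R$, $\beta_0=0$ and $\rho_0\in\sP_2(\R^d)$. If $\beta=0$, assume that $\rho_0$ is not a Dirac mass. Let $\e\in(0,1)$, and let $\omega_v,\omega_x$ be moduli with
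\begin{equation}\label{eq:nonosgood}
\int_0^1\frac{\dd r}{\omega_v(r)}+\int_0^1\frac{\dd r}{\sqrt{r\omega_x(r)}}<\infty.
\end{equation}
Then there are data $L,g$ satisfying {\rm(H1)--(H4)}, \eqref{eq:modv} and \eqref{eq:modx} for some $\Lambda$, for which \eqref{eq:mfg} has a continuum of solution pairs with distinct flows. The data are smooth in $(x,v)$ with bounded Hessians, $D_xg$ is Lipschitz, and $(1-\e)I\le D^2_{vv}L\le I$.
\end{theorem}

The idea comes from the equality case of Lemma \ref{lem:key}(iii). There, the difference of two solutions may move along an ellipse of the metric $D^2_{vv}L$ at no cost in monotonicity. Alternating between two metrics enlarges this difference by a fixed factor in each cycle. Infinitely many cycles in finite time then make it emerge from zero.

We first build the data with an external clock $s$, and then read the clock off the measure. In this section, constants may depend on $\e$.

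\begin{proposition}\label{prop:family}
Assume \eqref{eq:nonosgood}, and let $\e\in(0,1)$ and $\e_0,T>0$. There are $S\in(0,T]$, continuous maps $\ell:[0,S]\times\R^2\to\R$ and $b,f:[0,S]\times\R^2\to\R^2$, and $C^1$ curves $Y,p:[0,S]\to\R^2$ with the following properties.
\begin{itemize}
\item[(a)] $\ell(s,v)=\ell_1(s,v_1)+\frac12v_2^2$ is smooth in $v$, and $(1-\e)I\le D^2_{vv}\ell\le I$. The maps $D_v\ell,b,f$ are uniformly Lipschitz in $s$. In their second variable, $b$ and $f$ have moduli $C\omega_v$ and $C\omega_x$.
\item[(b)] For all $s^i\in[0,S]$, $y^i\in\R^2$ and $Z^i\in\mathbb L^2$,
\[
\la D_v\ell(s^1,Z^1)-D_v\ell(s^2,Z^2)+\Delta b,\Delta Z\ra+\Delta f\cdot\Delta y\ge-\e_0(\Delta s)^2,
\]
where $b$ and $f$ are evaluated at $(s^i,y^i)$.
\item[(c)] $Y(0)=0\ne Y(S)$ and $Y'(S)=p(S)=p'(S)=0$. For every $\lambda\in[-1,1]$,
\[
D_v\ell(s,\lambda Y'(s))+b(s,\lambda Y(s))=\lambda p(s),\qquad f(s,\lambda Y(s))=\lambda p'(s).
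\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: one cycle.} Fix $q\in(1,2]$ with $q^{-2}\ge1-\e$. Choose a smooth $\kappa:[0,1]\to[1,q]$ equal to $1$ on $[0,\frac14]$ and near $1$, and equal to $q$ on $[\frac12,\frac34]$. Choose a smooth $k$, compactly supported in $(0,\frac14)\cup(\frac12,\frac34)$, with
\[
\int_0^{1/4}k=\frac\pi2,\qquad q\int_{1/2}^{3/4}k=\frac{3\pi}2.
\]
Let $J$ be the rotation by $\pi/2$, and set
\[
M(\sigma)=\mathrm{diag}(\kappa^{-2},1),\qquad\tilde M(\sigma)=J^\top M^{-1}J=\mathrm{diag}(1,\kappa^2).
\]
Both matrices are locally constant on the support of $k$.

Let $\gamma'=kM^{-1}J\gamma$ with $\gamma(0)=(1,0)$. In the first quarter of $[0,1]$, $\gamma$ follows the unit circle to $(0,1)$. In the third quarter, $(\gamma_1/q,\gamma_2)$ rotates by $3\pi/2$. Hence $\gamma(1)=(q,0)$ and $1\le|\gamma|\le2$.

Put $e=\gamma/|\gamma|$. For $z\in\R^2$ write $z_\parallel=z\cdot e$ and $z_\perp=z\cdot Je$, and define
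\[
N(\sigma,z)=z_\parallel z_\perp^2\,e+20z_\perp\,Je.
\]
Take smooth cutoffs with values in $[0,1]$: $\eta(\sigma)$, compactly supported in $(0,1)$ and equal to $1$ on the support of $k$; and $\chi(z)$, equal to $1$ for $|z|\le3$ and to $0$ for $|z|\ge4$. Define
\[
\hat b(\sigma,z)=-2\chi kJz,\qquad\hat f(\sigma,z)=\chi\,\big(k^2\tilde Mz-k'Jz+\eta^2N\big),\qquad\hat p(\sigma)=-kJ\gamma.
\]
Since $N$ vanishes on the line $\R\gamma$, the equation for $\gamma$ gives, for $|\lambda|\le1$,
\begin{equation}\label{eq:unitsol}
\lambda M\gamma'+\hat b(\sigma,\lambda\gamma)=\lambda\hat p,\qquad\hat f(\sigma,\lambda\gamma)=\lambda\hat p'.
\end{equation}

\emph{Step 2: the quadratic form of a cycle.} For an increment $(\delta\sigma,\delta z)$, write $\delta\hat f=\partial_\sigma\hat f\,\delta\sigma+D_z\hat f\,\delta z$, and similarly for other fields. We claim that, for some constant $C_*$,
\begin{equation}\label{eq:unitform}
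Q:=\delta\hat f\cdot\delta z-\tfrac14\,\delta\hat b\cdot M^{-1}\delta\hat b\ge-C_*\eta\,\mathbf 1_{\{3\le|z|\le4\}}|\delta z|^2-C_*\delta\sigma^2.
\end{equation}
For $|z|>4$ we have $Q=0$. For $3\le|z|\le4$, the claim follows from $|D_z\hat f|+|\partial_\sigma\hat f|+|D_z\hat b|^2\le C\eta$.

Let $|z|<3$. Then $\delta\hat b=-2J(k\,\delta z+k'z\,\delta\sigma)$. The terms $k^2\delta z\cdot\tilde M\delta z$ and $2kk'\delta\sigma\,z\cdot\tilde M\delta z$ cancel in $Q$, leaving
\[
Q=\delta(\eta^2N)\cdot\delta z-k''\,\delta\sigma\,Jz\cdot\delta z-(k')^2\,z\cdot\tilde Mz\,\delta\sigma^2.
\]
Write $\delta z=\zeta_1e+\zeta_2Je$ and $E=(z_\perp^2\zeta_1^2+\zeta_2^2)^{1/2}$. As $|z_\parallel|\le3$,
\[
D_zN\,\delta z\cdot\delta z=z_\perp^2\zeta_1^2+2z_\parallel z_\perp\zeta_1\zeta_2+20\zeta_2^2\ge\tfrac12E^2.
\]
The vectors $Jz$, $N$ and $\partial_\sigma N$ are bounded, and their components along $e$ are $O(|z_\perp|)$. For the last one, this follows from $\partial_\sigma N\cdot e=\partial_\sigma(z_\parallel z_\perp^2)-20z_\perp Je\cdot e'$ and $\partial_\sigma z_\parallel=z_\perp Je\cdot e'$. So the product of each of the three vectors with $\delta z$ is at most $CE$ in absolute value. Since $|k''|\le C\eta$,
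\[
Q\ge\tfrac12\eta^2E^2-C\eta E|\delta\sigma|-C\delta\sigma^2\ge-C\delta\sigma^2.
\]
This proves \eqref{eq:unitform}.

\emph{Step 3: concatenating the cycles.} Set
\[
r_n=q^{-n},\qquad\tau_n=\frac{r_n}{\omega_v(r_n)}+\Big(\frac{r_n}{\omega_x(r_n)}\Big)^{1/2}+\frac1{n^2}.
\]
Comparing with the integrals in \eqref{eq:nonosgood} over $[r_{n+1},r_n]$ shows that $\sum\tau_n<\infty$. Also $r_n\tau_n^{-3}\le n^6q^{-n}\to0$.

Put $s_n=\sum_{j>n}\tau_j$ and $S=s_{n_0-1}$, with $n_0$ so large that $S\le\min\{1,T\}$. We will increase $n_0$ once more in Step 4. No constant below depends on $n$ or $n_0$.

Choose a smooth $\psi:\R\to\R$ with $\psi'$ bounded, $0\le\psi''\le1$, and $\psi(t)=t^2/2$ for $|t|\le\max|\gamma'|$. For $n\ge n_0$ and $s\in[s_n,s_{n-1}]$, write $\sigma=(s-s_n)/\tau_n$ and $z=y/r_n$, and define
\begin{gather*}
Y(s)=r_n\gamma(\sigma),\qquad p(s)=\frac{r_n}{\tau_n}\hat p(\sigma),\qquad
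\ell(s,v)=\frac{|v|^2}2-(1-\kappa(\sigma)^{-2})\frac{r_n^2}{\tau_n^2}\,\psi\Big(\frac{\tau_nv_1}{r_n}\Big),\\
b(s,y)=\frac{r_n}{\tau_n}\hat b(\sigma,z),\qquad f(s,y)=\frac{r_n}{\tau_n^2}\hat f(\sigma,z)+G(s,y),\qquad G(s,y)=h(s,|y|)\frac y{|y|},
\end{gather*}
where
\[
h(s,\varrho)=(\varrho-|Y(s)|)_++4C_*\eta(\sigma)\tau_n^{-2}\min\big\{(\varrho-|Y(s)|)_+,\,4r_n\big\}.
\]
These definitions agree at the junctions. Indeed $qr_n=r_{n-1}$, and near the ends of a cycle we have $k=\eta=0$ and $\kappa=1$. At $s=0$ we set $Y=p=b=0$, $f=y$ and $\ell=|v|^2/2$. On the $n$th interval,
\[
|b|+|f-y|+|D_v\ell-v|+|Y'|+|p'|\le Cr_n\tau_n^{-2},
\]
so the maps are continuous at $s=0$ and the curves are $C^1$.

We have $M(\sigma)\le D^2_{vv}\ell\le I$ and $D_v\ell(s,\lambda Y')=\lambda MY'$. Since $G(s,\lambda Y(s))=0$, property (c) follows from \eqref{eq:unitsol}.

For (a), the derivatives of $D_v\ell,b,f,h$ in $s$ are bounded by $Cr_n\tau_n^{-3}$. For $|y^1-y^2|=t$ and fixed $s$,
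\[
|\Delta b|\le C\tau_n^{-1}\min\{t,r_n\},\qquad|\Delta f|\le t+C\tau_n^{-2}\min\{t,r_n\}.
\]
Now $\tau_n^{-1}\le\omega_v(r_n)/r_n$ and $\tau_n^{-2}\le\omega_x(r_n)/r_n$. Every modulus satisfies $\min\{t,r\}\,\omega(r)/r\le\omega(t)$. This proves (a).

\emph{Step 4: proof of {\rm(b)}.} The field $G$ vanishes for $|y|\le|Y(s)|$. At almost every other point, with $\varrho=|y|$ and $\delta\varrho=\delta y\cdot y/|y|$,
\[
\delta G\cdot\delta y=\partial_\varrho h\,\delta\varrho^2+\frac h\varrho\big(|\delta y|^2-\delta\varrho^2\big)+\partial_sh\,\delta s\,\delta\varrho,\qquad\partial_\varrho h\ge1.
\]
On the annulus $3r_n\le\varrho\le4r_n$ we have $r_n\le\varrho-|Y|\le3r_n$. There, both $\partial_\varrho h-1$ and $h/\varrho$ are at least $C_*\eta\tau_n^{-2}$. Hence, almost everywhere,
\[
\delta G\cdot\delta y\ge C_*\eta\tau_n^{-2}\mathbf 1_{\{3\le|z|\le4\}}|\delta y|^2-\tfrac14(\partial_sh)^2\delta s^2.
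\]
Adding \eqref{eq:unitform} multiplied by $r_n^2/\tau_n^2$, we obtain
\begin{equation}\label{eq:form}
\delta f\cdot\delta y-\tfrac14\,\delta b\cdot M^{-1}\delta b\ge-Cr_n^2\tau_n^{-6}\,\delta s^2\qquad\text{a.e.}
\end{equation}

Suppose first that $s^1,s^2$ lie in the same quarter of $[s_n,s_{n-1}]$. On each quarter, either $M$ is constant or $b=0$. Integrate \eqref{eq:form} along the segment joining $(s^1,y^1)$ and $(s^2,y^2)$, and use Jensen's inequality. This gives
\[
\Delta f\cdot\Delta y-\tfrac14\,\Delta b\cdot M^{-1}\Delta b\ge-Cr_n^2\tau_n^{-6}(\Delta s)^2,
\]
first for almost every pair of endpoints, and then for every pair by continuity.

On the first and third quarters, $\ell$ does not depend on $s$. The first term in (b) is then at least
\[
\E[\Delta Z\cdot M\Delta Z+\Delta b\cdot\Delta Z]\ge-\tfrac14\,\Delta b\cdot M^{-1}\Delta b.
\]
On the other two quarters, $b=0$. That term is then at least
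\[
\tfrac14\|\Delta Z\|^2-Cr_n\tau_n^{-3}|\Delta s|\,\|\Delta Z\|\ge-Cr_n^2\tau_n^{-6}(\Delta s)^2.
\]
So (b) holds within each quarter, provided $n_0$ is large.

For arbitrary $s^1,s^2>0$, cut the segment joining $(s^1,y^1,Z^1)$ and $(s^2,y^2,Z^2)$ into finitely many pieces, each lying over one quarter. Let $\theta_j$ be their relative lengths. The left side of (b) equals the sum of the corresponding expressions for the pieces, each divided by $\theta_j$. It is therefore at least $-\e_0\sum_j\theta_j(\Delta s)^2=-\e_0(\Delta s)^2$. The case $s^i=0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
After a translation and a rotation, $\rho_0$ is centered, and the variance $V_0$ of its second marginal satisfies $V_0+\beta^2>0$. We may assume $d=2$: in higher dimensions, add $\frac12\sum_{j>2}v_j^2$ to $L$.

Choose $\vartheta>0$ with $2\vartheta V_0\ne\beta^2$. Let $\xi$ have law $\rho_0$, and let $U$ solve
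\[
\mathrm dU_t=-\vartheta U_t\dd t+\beta\dd B^{(2)}_t,\qquad U_0=\xi_2,
\]
where $B^{(2)}$ is the second component of $B$. The variance $V(t)$ of $U_t$ satisfies $V'(t)=(\beta^2-2\vartheta V_0)e^{-2\vartheta t}\ne0$. So there is a Lipschitz map $\Theta:[0,\infty)\to[0,T]$ with $\Theta(\sqrt{V(t)})=t$ for $t\in[0,T]$. Apply Proposition \ref{prop:family} with $\e_0=\vartheta^2/\mathrm{Lip}(\Theta)^2$.

For $\mu\in\sP_2(\R^2)$, let $y=y(\mu)$ be its mean and $\varsigma(\mu)$ the standard deviation of its second marginal. Put $s=s(\mu)=\min\{\Theta(\varsigma(\mu)),S\}$, and define
\[
L(x,v,\mu)=\ell(s,v)+v\cdot b(s,y)+x\cdot f(s,y)+\frac{\vartheta^2}2(x_2-y_2)^2,\qquad g(x,\mu)=\frac\vartheta2(x_2-y_2)^2.
\]
The maps $s$ and $y$ are $W_2$-Lipschitz. So property (a) gives (H1), (H2), (H4), \eqref{eq:modv}, \eqref{eq:modx} and the bounds on the Hessians.

The final cost is displacement monotone, since its term in (H3) equals $\vartheta\,\mathrm{Var}(\Delta X_2)$. For $L$, property (b) and the inequality $|\Delta\varsigma|^2\le\mathrm{Var}(\Delta X_2)$ give
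\[
\cD(X^1,Z^1;X^2,Z^2)\ge-\e_0(\Delta s)^2+\vartheta^2\,\mathrm{Var}(\Delta X_2)\ge0.
\]
Thus (H3) holds.

Extend $Y$ and $p$ by constants to $[S,T]$, and let $e_2=(0,1)$. For $\lambda\in[-1,1]$, consider the control
\[
\alpha_t=\lambda Y'(t)-\vartheta U_te_2.
\]
The corresponding state has mean $\lambda Y(t)$, and its centered second component is $U_t$. Hence $s(\cL_{X_t})=\min\{t,S\}$. By (c), along this trajectory,
\[
D_vL=\lambda p(t)-\vartheta U_te_2,\qquad D_xL=\lambda p'(t)+\vartheta^2U_te_2,\qquad D_xg=\vartheta U_Te_2.
\]
The process $U_t+\vartheta\int_0^tU_r\dd r$ is a martingale and $p(T)=0$. Therefore $P_t=\vartheta U_te_2-\lambda p(t)$, and so $D_vL+P_t=0$. By Lemma \ref{lem:control}, $\alpha$ is an equilibrium.

The final means $\lambda Y(S)$ are distinct for distinct $\lambda$. Proposition \ref{prop:pde} turns these equilibria into a continuum of solution pairs of \eqref{eq:mfg}.
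\end{proof}

\end{document}
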